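\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Lw}{L^2_{\mathrm w}}
\newcommand{\Hw}{H^1_{\mathrm w}}
\newcommand{\Lh}{L^2_h}
\newcommand{\Hh}{H^1_h}
\newcommand{\px}{\partial_x}

\title{A short proof of global well-posedness for the\\ Integrate-and-Fire model with superlinear drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Perthame, Rieutord and Salort have shown that the nonlinear Integrate-and-Fire equation with a superlinear drift, in which neurons fire by escaping to $+\infty$, is globally well posed whatever the connectivity. We give a short and self-contained proof of their theorem.

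The proof rests on one energy inequality, with a weight which equals the drift near $+\infty$, is constant near $-\infty$, and is free in between. Every initial datum is small for some such weight, so a single contraction gives local existence and uniqueness. The same inequality gives positivity and propagates the Gaussian tail. Combined with the $L^1$ bound on the activity, it excludes blow-up for both signs of the connectivity at once. No supersolution, approximation of the data or compactness argument is needed.
\end{abstract}

\tableofcontents

\section*{Introduction}

In the quadratic and exponential Integrate-and-Fire models \cite{BL,BG}, a neuron fires when its potential reaches $+\infty$, which a superlinear drift $h$ allows in finite time. The potential is then reset to $0$. For a large network with connectivity $b\in\R$, the density $u$ of the potentials and the activity $N$ solve
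\begin{equation}\label{eq:SLIF}
\left\{\begin{aligned}
&\partial_t u+\px\big((h(x)+bN(t))u\big)-\px^2u=N(t)\delta_0(x),\qquad x\in\R,\ t\ge0,\\
&N(t)=\lim_{x\to+\infty}h(x)u(t,x),\\
&u(0,x)=u^0(x).
\end{aligned}\right.
\end{equation}

When firing occurs at a finite threshold, solutions can blow up for $b>0$, see \cite{CCP} and the survey \cite{CR}. After treating the case $b=0$ in \cite{PRSlin}, Perthame, Rieutord and Salort proved in \cite[Theorem~1.1]{PRS} that this never happens for Eq.~\eqref{eq:SLIF}.

Their proof, the only one we know, starts from the linear semigroup of \cite{PRSlin} and reaches time-dependent inputs by a piecewise constant approximation. A truncated entropy estimate gives uniqueness. For data lying below a multiple of a comparison function, a supersolution and a second truncated estimate give a contraction. Bounds independent of the comparison function are then derived, by one argument for $b\le0$ and by another for $b\ge0$, and general data are reached by the Aubin--Lions--Simon lemma. Our purpose is to obtain the whole theorem from one energy inequality and one fixed point.

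\paragraph{Idea of the proof.}
Let $m>0$ be equal to $h$ near $+\infty$ and constant near $-\infty$, and let $\mu=m'/m$. Multiplying \eqref{eq:SLIF} by $2mu$ gives, formally,
\begin{multline*}
\frac{d}{dt}\int_\R mu^2\,dx+N^2+\int_\R m\big[(\px u)^2+(\px u+\mu u)^2\big]dx\\
=\int_\R\big(\mu^2+h\mu-h'+bN\mu\big)mu^2\,dx+2m(0)N\,u(t,0).
\end{multline*}
The unbounded terms $h\mu$ and $h'$ cancel near $+\infty$. We use this identity in three ways.
\begin{enumerate}
\item The coefficient of $N^2$ does not depend on $m$, whereas $\int m(u^0)^2$ can be made arbitrarily small. For a short time, \eqref{eq:SLIF} is thus a quadratic problem with small data.
\item Since $\mu$ is bounded on the whole line, the growth of the energy is controlled by $\int|N|\,dt$, whatever the sign of $b$.
\item The expression $\mu^2+h\mu$ vanishes both for $\mu=0$ and for $\mu=-h$. Hence the truncations of the Gaussian weight of \cite{PRS} satisfy the estimate with a common constant.
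\end{enumerate}

\paragraph{Relation to earlier methods.}
The $L^1$ bound on the activity (Step~3 of Proposition~\ref{prop:global}) and its proof are taken from \cite[Theorem~2.2 and Remark~2.3]{PRS}. It is combined with Gr\"onwall's lemma, for $b\ge0$, in \cite[Proposition~3.5]{PRS}. Gaining smallness by moving a cut-off towards $+\infty$ is also an idea of \cite[Proposition~2.6]{PRS}, where it is used together with a pointwise bound on the solution. Here the cut-off is built into an equivalent norm, and only the datum has to be small. Our energy is a variant of the quadratic entropies and truncated entropies of \cite{CCP,CPSS}, and our averaged flux at infinity follows \cite[Section~2.1]{PRSlin}. The quadratic fixed point is the usual scheme going back to \cite{FK}. The linear problem is solved by Lions' theorem, as is customary for kinetic Fokker--Planck equations \cite{Degond,Carrillo}.

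No result of \cite{PRSlin,PRS} is assumed. Besides textbook facts we use only Lions' theorem and the chain rule for the positive part, both stated where they are applied.

\paragraph{Organization of the paper.}
The theorem is stated in Section~\ref{sec:main}. Section~\ref{sec:local} contains the energy inequality and the fixed point, and Section~\ref{sec:global} the global bounds. The solution of the linear problem is constructed in Appendix~\ref{app}.

\section{Notations, assumptions and main result}\label{sec:main}

Throughout, $h\in\mathcal C^1(\R)$ and there are $x_1\ge0$, $\kappa>0$ such that
\begin{equation}\label{as:right}
h>0\quad\text{and}\quad 0\le h'\le\kappa h\quad\text{on }[x_1,\infty),\qquad \int_{x_1}^\infty\frac{dx}{h(x)}<\infty,
\end{equation}
\begin{equation}\label{as:left}
h(x)+x=O(1)\quad\text{and}\quad h'(x)=O(1)\qquad\text{as }x\to-\infty.
\end{equation}
These conditions follow from the standing assumptions of \cite{PRS}. In particular, $h'\le\kappa h$ comes from the bound on $h'/(1+|h|)$ required there, because $h\ge h(x_1)>0$ on $[x_1,\infty)$.

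With $H(x)=\int_0^xh$, the stationary probability density for $b=0$ is
\begin{equation}\label{eq:uinf}
u_\infty(x)=N_\infty\int_{\max(0,x)}^\infty e^{H(x)-H(y)}\,dy,\qquad\text{so that}\qquad hu_\infty-u_\infty'=N_\infty\mathbf 1_{x>0},
\end{equation}
where $N_\infty>0$ is a normalizing constant. The space $\Lw$ is defined by the norm $\|v\|_{\Lw}^2=\int_\R v^2u_\infty^{-1}dx$, and $\Hw$ consists of the $v\in\Lw$ with $\int_\R\big((v/u_\infty)'\big)^2u_\infty\,dx<\infty$. We set
\[
\mathcal S_T=\big(L^\infty(0,T;\Lw)\cap L^2(0,T;\Hw)\big)\times L^2(0,T).
\]
Solutions are understood as in \cite{PRSlin,PRS}. A pair $(u,N)\in\mathcal S_T$ is a \emph{weak solution} of \eqref{eq:SLIF} if the equation and the initial condition hold against test functions in $\mathcal C_c^\infty([0,T)\times\R)$ and if
\begin{equation}\label{eq:mass}
\int_\R u(t,x)\,dx=\int_\R u^0(x)\,dx\qquad\text{for a.e. }t.
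\end{equation}
Condition \eqref{eq:mass} is the weak form of the second line of \eqref{eq:SLIF}.

\begin{theorem}[Global well-posedness]\label{th:main}
Let $b\in\R$ and let $u^0\in\Lw$ be a probability density. There is exactly one pair $(u,N)$ which, for all $T>0$, belongs to $\mathcal S_T$ and is a weak solution of \eqref{eq:SLIF}. It is nonnegative and $w=u/u_\infty$ satisfies, for all $T>0$,
\begin{equation}\label{eq:main}
\sup_{t\in[0,T]}\int_\R w(t)^2u_\infty\,dx+\int_0^T\!\!\int_\R(\px w)^2u_\infty\,dx\,dt+\int_0^TN^2\,dt\le\mathcal K\big(T,|b|,\|u^0\|_{\Lw}\big),
\end{equation}
where the function $\mathcal K$ depends only on $h$. Moreover,
\begin{equation}\label{eq:sup}
t\mapsto\sup_{x\in\R}|u(t,x)|\quad\text{belongs to}\quad L^4(0,T)\subset L^3(0,T).
\end{equation}
\end{theorem}

This is \cite[Theorem~1.1]{PRS}, where \eqref{eq:sup} is stated with the exponent $3$.

\section{Local existence and uniqueness of solutions}\label{sec:local}

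The stationary state plays no role in this section, and the data may have any sign and any mass.

\subsection{A family of equivalent norms}

We call \emph{weight} a locally Lipschitz function $m:\R\to(0,\infty)$ which is constant near $-\infty$ and equal to $h$ near $+\infty$. We write
\[
\mu=\frac{m'}{m},\qquad\|v\|_m^2=\int_\R mv^2\,dx,\qquad D_m(v)=\|v'\|_m^2+\|v'+\mu v\|_m^2 .
\]
The norms $\|\cdot\|_m$ are all equivalent. They define a Hilbert space $\Lh\subset L^2(\R)$, and we set $\Hh=\{v\in\Lh:\ v'\in\Lh\}$. Near $+\infty$ we have $h\mu=h'$ and $0\le\mu\le\kappa$. Near $-\infty$ we have $\mu=0$ and $h'$ is bounded. Therefore $\mu$ is bounded and
\[
\lambda_m:=\|\mu^2+h\mu-h'\|_\infty+4m(0)^2<\infty .
\]

\begin{lemma}\label{lem:alg}
Let $m$ be a weight and $v\in\Hh$. Then
\begin{equation}\label{eq:id}
2(hv-v')(mv)'=(hmv^2)'+q(v),
\end{equation}
where $q(v):=m\big[(\mu^2+h\mu-h')v^2-(v')^2-(v'+\mu v)^2\big]\in L^1(\R)$. For all $n\in\R$,
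\begin{equation}\label{eq:garding}
\int_\R q(v)\,dx+2n\,m(0)v(0)\le\frac{n^2}{2}-\frac12D_m(v)+\lambda_m\|v\|_m^2 .
\end{equation}
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:id} equal $2m\big[hvv'+h\mu v^2-(v')^2-\mu vv'\big]$. Next, $mv^2\in W^{1,1}(\R)$, with derivative $mv\big(v'+(v'+\mu v)\big)$, so that $m(0)v(0)^2\le\|v\|_m\sqrt{2D_m(v)}$. Hence
\[
2n\,m(0)v(0)\le\frac{n^2}2+2m(0)^2v(0)^2\le\frac{n^2}2+\frac12D_m(v)+4m(0)^2\|v\|_m^2,
\]
which gives \eqref{eq:garding}.
\end{proof}

\subsection{The linear problem with a given flux}

We replace the whole nonlinear flux $bNu$ by a given $f\in L^2(0,T;\Lh)$ and consider, for $u^0\in\Lh$,
\begin{equation}\label{eq:lin}
\partial_tu+\px(hu-\px u+f)=N\delta_0,\qquad N=\lim_{x\to+\infty}hu,\qquad u|_{t=0}=u^0 .
\end{equation}
Let $\Tt$ be the space of the $\phi\in H^1_{\rm loc}(\R)$ which vanish near $-\infty$ and are constant near $+\infty$. Since $1/h$ is integrable at $+\infty$, we have $\phi/m\in\Hh$ for $\phi\in\Tt$. A \emph{solution} of \eqref{eq:lin} is a pair $(u,N)\in L^2(0,T;\Hh)\times L^2(0,T)$ such that, for all $\phi\in\Tt$ and a.e.\ $t$,
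\begin{equation}\label{eq:weak}
\int_\R\big(u(t)-u^0\big)\phi\,dx=\int_0^t\Big[\int_\R(hu-\px u+f)\phi'\,dx+N\big(\phi(0)-\phi(+\infty)\big)\Big]ds .
\end{equation}
We use the notation $a^+=\max(a,0)$ and $a^-=\min(a,0)$.

\begin{prop}[Energy inequality]\label{prop:lin}
Problem \eqref{eq:lin} has a unique solution, and $u\in\mathcal C([0,T];L^2_{\rm loc}(\R))$. Let $(v,n)$ be any of the pairs $(u^+,N^+)$, $(u^-,N^-)$, $(u,N)$. For every weight $m$ and every $t\in[0,T]$,
\begin{equation}\label{eq:energy}
\|v(t)\|_m^2+\frac12\int_0^t\big(D_m(v)+n^2\big)ds\le\|v(0,\cdot)\|_m^2+\int_0^t\Big[\lambda_m\|v\|_m^2+2\int_\R f\,\px(mv)\,dx\Big]ds .
\end{equation}
In particular,
\begin{equation}\label{eq:Y}
Y_m(t):=\|u(t)\|_m^2+\frac14\int_0^t\big(D_m(u)+N^2\big)ds\le\|u^0\|_m^2+\int_0^t\big(\lambda_m\|u\|_m^2+4\|f\|_m^2\big)ds .
\end{equation}
\end{prop}

\begin{proof}
Existence follows from Lemma~\ref{lem:alg} and Lions' theorem, see Appendix~\ref{app}. It is then enough to prove the continuity and \eqref{eq:energy} for an arbitrary solution and $(v,n)=(u^+,N^+)$. Indeed, the second case follows by changing the signs of $u,N,f,u^0$, and the third is the sum of the first two. Inequality \eqref{eq:Y} follows from $2\int f\,\px(mu)\le\frac14D_m(u)+4\|f\|_m^2$, and it gives uniqueness by linearity and Gr\"onwall's lemma.

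\smallskip
\emph{Step 1: the localized identity.} Take $R\ge1$ so large that $m=h$ on $[R,\infty)$. Let $\eta_R$ be equal to $1$ on $[-R,R]$, to $0$ outside $(-2R,R+1)$, and affine on the two remaining intervals. Set
\[
\chi_R=\eta_R^2,\qquad\phi_R=(1-\chi_R)\mathbf 1_{x>0}\in\Tt .
\]
We recall the chain rule \cite[Section~3]{Wachsmuth}: if $z\in L^2(0,T;H^1(\R))$ and $\partial_tz\in L^2(0,T;H^{-1}(\R))$, then $z\in\mathcal C([0,T];L^2(\R))$ and $\|z^+(t)\|_2^2-\|z^+(0)\|_2^2=2\int_0^t\langle\partial_tz,z^+\rangle\,ds$. By \eqref{eq:weak} it applies to $z=\eta_R\sqrt m\,u$. This gives the continuity of $u$, with $u(0)=u^0$, and allows us to test the equation with $2\chi_Rmv$. The derivative of this test function vanishes a.e.\ on $\{u\le0\}$, so $u$ can be replaced by $v$ in the flux. Using \eqref{eq:id} and integrating $\chi_R\,\px(hmv^2)$ by parts, we find
\begin{multline}\label{eq:loc}
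\int_\R\chi_Rm\big(v(t,x)^2-v(0,x)^2\big)dx+\int_0^t\!\!\int_\R\phi_R'\,(hv)^2\,dx\,ds\\
=\int_0^t\Big[\int_\R\chi_R\big(q(v)+2f\,\px(mv)\big)dx+2N\,m(0)v(s,0)\Big]ds+\varepsilon_R,
\end{multline}
where
\[
\varepsilon_R=\int_0^t\!\!\int_\R\chi_R'\,mv\,\big(2f-2\px v+hv\mathbf 1_{x<0}\big)dx\,ds .
\]
The functions $\chi_R'$ and $h\chi_R'\mathbf 1_{x<0}$ vanish on $(-R,R)$ and are bounded uniformly in $R$, the second one by \eqref{as:left}. Since $v,\px v,f\in L^2(0,T;\Lh)$, we have $\varepsilon_R\to0$ as $R\to\infty$.

\smallskip
\emph{Step 2: the flux at infinity.} Let $N_R=\int_\R\phi_R'\,hu\,dx$. The choice $\phi=\phi_R$ in \eqref{eq:weak} gives
\[
\int_0^t(N_R-N)\,ds=\int_\R\big(u(t)-u^0\big)\phi_R\,dx+\int_0^t\!\!\int_\R(\px u-f)\phi_R'\,dx\,ds .
\]
The right-hand side tends to $0$ in $L^2(0,T)$, because $\phi_R/m$ and $\phi_R'/m$ tend to $0$ in $\Lh$. Thus $N_R\to N$ in the sense of distributions. Since $\phi_R'$ is a probability density and $v\ge u$, every nonnegative $\theta\in\mathcal C_c^\infty(0,t)$ satisfies
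\[
\int_0^t\!\!\int_\R\phi_R'\,(hv)^2\,dx\,ds\ge\int_0^t(2\theta N_R-\theta^2)\,ds\ \xrightarrow[R\to\infty]{}\ \int_0^t(2\theta N-\theta^2)\,ds .
\]
Letting $\theta\to N^+$ in $L^2(0,t)$, we see that the lower limit of the left-hand side is at least $\int_0^tn^2\,ds$.

We now let $R\to\infty$ in \eqref{eq:loc} and use $Nv(s,0)\le n\,v(s,0)$:
\[
\|v(t)\|_m^2+\int_0^tn^2\,ds\le\|v(0,\cdot)\|_m^2+\int_0^t\Big[\int_\R\big(q(v)+2f\,\px(mv)\big)dx+2n\,m(0)v(s,0)\Big]ds .
\]
Together with \eqref{eq:garding}, this is \eqref{eq:energy}.
\end{proof}

Being bounded in $\Lh$ and continuous in $L^2_{\rm loc}$, the solution is weakly continuous in $\Lh$, and \eqref{eq:weak} holds for every $t\in[0,T]$. Solutions can therefore be restarted at any time and concatenated.

\subsection{The fixed point}

We say that $(u,N)$ is an \emph{energy solution} of \eqref{eq:SLIF} on $[0,T]$ if $f:=bNu$ belongs to $L^2(0,T;\Lh)$ and $(u,N)$ is the solution of \eqref{eq:lin} for this $f$.

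\begin{prop}[Local well-posedness]\label{prop:local}
Let $b\in\R$ and $u^0\in\Lh$. There is an energy solution on $[0,T]$ for some $T>0$. Two energy solutions with datum $u^0$ coincide as long as both are defined.
\end{prop}

\begin{proof}
Let $r=\frac1{400(1+|b|)}$. Multiplying a fixed weight by $\min\big(1,\max(\frac1k,x-k)\big)$ gives a sequence of smaller weights which tends pointwise to $0$ as $k\to\infty$. By dominated convergence we may thus choose a weight $m$ with
\[
\|u^0\|_m\le r .
\]
Let $0<T\le1/\lambda_m$ and $|f|_T^2=\int_0^T\|f\|_m^2\,dt$. By \eqref{eq:Y} and Gr\"onwall's lemma, any solution of \eqref{eq:lin} satisfies $Y_m\le e\,(\|u^0\|_m^2+4|f|_T^2)$ on $[0,T]$. Hence
\begin{equation}\label{eq:7}
\max\Big(\sup_{[0,T]}\|u\|_m,\ \|N\|_{L^2(0,T)}\Big)\le7\big(\|u^0\|_m+|f|_T\big),
\end{equation}
with a constant which does not depend on $m$. Define $\Psi(f)=bNu$, where $(u,N)$ solves \eqref{eq:lin}. We apply \eqref{eq:7} to solutions and to their differences, and write $N_1u_1-N_2u_2=(N_1-N_2)u_1+N_2(u_1-u_2)$. On the ball $\{|f|_T\le r\}$ this gives
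\[
|\Psi(f)|_T\le|b|(14r)^2\le r,\qquad|\Psi(f_1)-\Psi(f_2)|_T\le2|b|\cdot14r\cdot7\,|f_1-f_2|_T\le\tfrac12|f_1-f_2|_T .
\]
So $\Psi$ has exactly one fixed point in this ball, which provides an energy solution.

Given two energy solutions with datum $u^0$, the fluxes $bN_iu_i$ are fixed points of $\Psi$, and they lie in the ball when $T$ is small enough. The solutions thus coincide near $t=0$. By continuity in $L^2_{\rm loc}$, the largest interval starting at $0$ on which they coincide is closed. The same argument, applied at its endpoint, shows that it is the whole common interval of definition.
\end{proof}

\section{Global estimates and proof of the theorem}\label{sec:global}

\subsection{Weak solutions and energy solutions}

We need the following properties of the stationary state:
\begin{equation}\label{eq:tails}
\begin{aligned}
&u_\infty'=hu_\infty\quad\text{and}\quad u_\infty(x)=u_\infty(0)\,e^{-x^2/2+O(|x|)}&&\text{for }x<0,\\
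&hu_\infty\to N_\infty\quad\text{and}\quad u_\infty'=O(u_\infty)&&\text{as }x\to+\infty .
\end{aligned}
\end{equation}
The first line is read from \eqref{as:left} and \eqref{eq:uinf}. For the second, let $y\ge x\ge x_1$ and $\sigma=H(y)-H(x)$. By \eqref{as:right}, $0\le h(y)-h(x)\le\kappa\sigma$ and $dy\le d\sigma/h(x)$, so that
\[
0\le-u_\infty'(x)=N_\infty-h(x)u_\infty(x)=N_\infty\int_x^\infty\big(h(y)-h(x)\big)e^{-\sigma}\,dy\le\frac{\kappa N_\infty}{h(x)} .
\]
Since $h(x)\to+\infty$, the claim follows.

\begin{lemma}\label{lem:equiv}
Let $u^0\in\Lw$. A pair $(u,N)\in\mathcal S_T$ is a weak solution of \eqref{eq:SLIF} if and only if it is an energy solution.
\end{lemma}

\begin{proof}
By \eqref{eq:tails}, $mu_\infty$ and $m(u_\infty')^2/u_\infty$ are bounded for any weight $m$. Hence $\Lw\subset\Lh$ and $\Hw\subset\Hh$ with continuous embeddings, and $f=bNu\in L^2(0,T;\Lh)$.

By density, the distributional formulation of \eqref{eq:SLIF} is equivalent to \eqref{eq:weak} for compactly supported $\phi\in\Tt$, so it is part of both definitions. Assume that it holds. For $x<0$ the flux $hu-\px u+f$ equals $u_\infty(bNw-\px w)$, which is integrable on $(0,T)\times(-\infty,0)$. Also $\Lw\subset L^1(\R)$. A cut-off at $-\infty$ then shows that \eqref{eq:weak} holds for $\phi-\phi(+\infty)$, for every $\phi\in\Tt$. Replacing this function by $\phi$ leaves the right-hand side unchanged and adds $\phi(+\infty)\int_\R(u(t)-u^0)\,dx$ to the left-hand side. So \eqref{eq:weak} holds on all of $\Tt$ exactly when \eqref{eq:mass} does.
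\end{proof}

\subsection{A priori bounds for every connectivity}

\begin{prop}\label{prop:global}
Let $u^0\in\Lw$ be a probability density and let $(u,N)$ be an energy solution on $[0,T]$. Then $(u,N)$ is nonnegative, belongs to $\mathcal S_T$, and satisfies \eqref{eq:main} with a function $\mathcal K$ which is nondecreasing in $T$.
\end{prop}

\begin{proof}
\emph{Step 1: growth of the energy and positivity.} Fix a weight $m$ depending only on $h$. Since $2v\,\px(mv)=\px(mv^2)+\mu mv^2$, for $f=bNu$ the last term of \eqref{eq:energy} is
\[
2bN\int_\R v\,\px(mv)\,dx=bN\int_\R\mu mv^2\,dx\le|b|\,\|\mu\|_\infty|N|\,\|v\|_m^2 .
\]
For $v=u^-$, which vanishes initially, Gr\"onwall's lemma gives $u^-=0$, and then $N^-=0$. For $v=u$ it gives
\begin{equation}\label{eq:flat}
Y_m(t)\le\|u^0\|_m^2\exp\Big(\lambda_mt+|b|\,\|\mu\|_\infty\int_0^tN\,ds\Big).
\end{equation}

\emph{Step 2: the Gaussian tail.} Fix a locally Lipschitz function $m_*>0$ equal to $1/u_\infty$ on $(-\infty,0]$ and to $h$ near $+\infty$, and let $\mu_*=m_*'/m_*$. Then $m_k(x)=m_*(\max(x,-k))$ is a weight, and $m_k\le m_*$ for $k$ large. On $(-\infty,0)$ its logarithmic derivative $\mu_k$ equals either $0$ or $-h$, so $\mu_k^2+h\mu_k=0$ there. Consequently $\lambda_*:=\lambda_{m_k}$ does not depend on $k$. Inequality \eqref{eq:Y} with $f=bNu$ and Gr\"onwall's lemma give
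\[
Y_{m_k}(t)\le\exp\Big(\lambda_*t+4b^2\int_0^tN^2\,ds\Big)\int_\R m_*(u^0)^2\,dx .
\]
By Fatou's lemma, the same bound holds with $m_*$ in place of $m_k$. According to \eqref{eq:tails}, $m_*u_\infty$ is bounded above and below by positive constants, and $\beta:=\mu_*+u_\infty'/u_\infty$ is bounded. As $u_\infty\px w=(\px u+\mu_*u)-\beta u$, we obtain, with $C$ depending only on $h$,
\begin{equation}\label{eq:gauss}
\sup_{[0,T]}\|u\|_{\Lw}^2+\int_0^T\!\!\int_\R(\px w)^2u_\infty\,dx\,dt\le C\|u^0\|_{\Lw}^2\exp\Big(CT+4b^2\int_0^TN^2\,dt\Big).
\end{equation}
In particular $(u,N)\in\mathcal S_T$ and, by Lemma~\ref{lem:equiv}, $u(t)$ is a probability density for a.e.\ $t$.

\smallskip
\emph{Step 3: the $L^1$ bound on the activity, following \cite{PRS}.} Choose a smooth nondecreasing $\phi\in\Tt$, depending only on $|b|$, with $\phi=0$ on $(-\infty,0]$, $\phi(+\infty)=1$ and $|b|\phi'\le\frac12$. Then \eqref{eq:weak} gives, for a.e.\ $t$,
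\[
\int_0^tN\,ds=\int_\R\big(u^0-u(t)\big)\phi\,dx+\int_0^t\!\!\int_\R\big(h\phi'+\phi''+bN\phi'\big)u\,dx\,ds\le1+\gamma t+\frac12\int_0^tN\,ds,
\]
where $\gamma=\|h\phi'+\phi''\|_\infty$. Hence $\int_0^TN\,dt\le2(1+\gamma T)$, and \eqref{eq:flat} yields
\[
\int_0^TN^2\,dt\le4\|u^0\|_m^2\exp\big(\lambda_mT+2|b|\,\|\mu\|_\infty(1+\gamma T)\big).
\]
Since $\|u^0\|_m\le C\|u^0\|_{\Lw}$, this bound and \eqref{eq:gauss} prove \eqref{eq:main}.
\end{proof}

\subsection{Global well-posedness}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $u^0\in\Lw\subset\Lh$, Proposition~\ref{prop:local} gives a maximal energy solution, defined on an interval $[0,T^*)$. Suppose that $T^*<\infty$. By Proposition~\ref{prop:global}, the bound \eqref{eq:main} is uniform in $T<T^*$. Thus $(u,N)\in\mathcal S_{T^*}$, and it is an energy solution on $[0,T^*]$. By Proposition~\ref{prop:lin} it has a value $u(T^*)\in\Lh$, from which Proposition~\ref{prop:local} extends it. This contradicts maximality, so $T^*=\infty$.

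By Proposition~\ref{prop:global} and Lemma~\ref{lem:equiv}, $(u,N)$ is a nonnegative weak solution which satisfies \eqref{eq:main} for all $T$. Any other weak solution is an energy solution by Lemma~\ref{lem:equiv}, hence equals $(u,N)$ by Proposition~\ref{prop:local}.

Finally, $\|u(t)\|_\infty^4\le4\|u(t)\|_2^2\,\|\px u(t)\|_2^2$. The right-hand side is integrable on $(0,T)$, because $u\in L^\infty(0,T;\Lh)\cap L^2(0,T;\Hh)$ and each weight has a positive lower bound. This proves \eqref{eq:sup}.
\end{proof}

\section{Conclusion}

The entropy weight $1/u_\infty$ has two features. It behaves like $h$ at $+\infty$, which produces the dissipation $N^2$, and it grows like the inverse of a Gaussian at $-\infty$, which makes it sensitive to the shift $bN$ of the drift. Keeping only the first feature leaves enough freedom to make any datum small and removes the distinction between excitation and inhibition. The Gaussian tail is recovered afterwards. As a by-product, uniqueness holds among energy solutions, which need only be square integrable, together with their derivative, near $-\infty$.

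We have not considered the long-time results of \cite{PRS}. Our proof, like theirs, uses $h'\le\kappa h$, so it does not answer the question raised there about drifts such as $e^{x^2}$.

\appendix
\section{Existence for the linear problem}\label{app}

We use the following extension of the Lax--Milgram lemma \cite[Chapter~III, Theorem~1.1]{Lions}.

\begin{theorem}[J.-L.~Lions]\label{th:Lions}
Let $E$ be a real Hilbert space and $\Phi\subset E$ a subspace with a pre-Hilbert norm $\|\cdot\|_\Phi\ge\|\cdot\|_E$. Let $B$ be a bilinear form on $E\times\Phi$ and $c>0$. Assume that, for every $\xi\in\Phi$, $B(\cdot,\xi)$ is continuous on $E$ and $B(\xi,\xi)\ge c\|\xi\|_\Phi^2$. Then, for every continuous linear form $\ell$ on $\Phi$, there is $U\in E$ such that $B(U,\xi)=\ell(\xi)$ for all $\xi\in\Phi$.
\end{theorem}

\begin{proof}[Proof of existence in Proposition~\ref{prop:lin}]
We treat $N$ as an independent unknown. Fix a weight $m$ and let $E=L^2(0,T;\Hh)\times L^2(0,T)$. Let $\Phi$ be the span of the pairs
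\[
(v,n)=\big(\theta(t)\phi(x)/m(x),\ \theta(t)\phi(+\infty)\big),\qquad\phi\in\Tt,\quad\theta\in\mathcal C^1([0,T]),\quad\theta(T)=0,
\]
with $\|(v,n)\|_\Phi^2=\|(v,n)\|_E^2+\|v(0,\cdot)\|_m^2$. Set $g(t)=e^{-(\lambda_m+1)t}$ and
\begin{align*}
B\big((u,N),(v,n)\big)={}&-\int_0^T\!\!\int_\R\big[mu\,\partial_t(gv)+g\,(hu-\px u)\,\px(mv)\big]dx\,dt\\
&+\int_0^TgN\big(n-m(0)v(t,0)\big)dt,\\
\ell(v,n)={}&\int_\R mu^0v(0,x)\,dx+\int_0^T\!\!\int_\R gf\,\px(mv)\,dx\,dt .
\end{align*}
The form $\ell$ is continuous on $\Phi$. The form $B$ is continuous in $(u,N)$, because $\px(mv)$ has compact support. For $\xi=(v,n)\in\Phi$, the function $hmv^2$ vanishes near $-\infty$ and equals $n^2$ near $+\infty$, so \eqref{eq:id} gives $2\int(hv-\px v)\,\px(mv)=n^2+\int q(v)$. Integrating by parts in time and using \eqref{eq:garding}, we find
\begin{align*}
2B(\xi,\xi)&=\|v(0,\cdot)\|_m^2+\int_0^Tg\Big[(\lambda_m+1)\|v\|_m^2+n^2-\int_\R q(v)\,dx-2n\,m(0)v(t,0)\Big]dt\\
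&\ge\|v(0,\cdot)\|_m^2+g(T)\int_0^T\Big[\|v\|_m^2+\frac12D_m(v)+\frac{n^2}2\Big]dt .
\end{align*}
Theorem~\ref{th:Lions} provides $(u,N)\in E$ with $B((u,N),\cdot)=\ell$. For the pair built on $\theta/g$ and $\phi$, this equality reads
\[
-\int_0^T\theta'\int_\R(u-u^0)\phi\,dx\,dt=\int_0^T\theta\Big[\int_\R(hu-\px u+f)\phi'\,dx+N\big(\phi(0)-\phi(+\infty)\big)\Big]dt .
\]
It holds for every $\theta\in\mathcal C^1([0,T])$ with $\theta(T)=0$, which is \eqref{eq:weak}.
\end{proof}

\end{document}
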